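\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newenvironment{quotedthm}[1]{\par\medskip\noindent{\bf Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\def\dfn#1{{\em #1}}
\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Iterated planar open books and torsion in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an iterated planar contact manifold has torsion free second homology, and that the same
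holds for each of its exact fillings. Consequently, in every odd dimension greater than three there
are overtwisted contact manifolds that are not iterated planar. This answers a question of Acu,
Etnyre and Ozbagci. We also determine which simply connected 5--manifolds carry iterated planar
contact structures, and in which dimensions all subcritically fillable contact manifolds are iterated
planar.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Et}, Etnyre proved two theorems about open books with planar pages. The first is that every
overtwisted contact 3--manifold has one, so that planarity imposes no condition on the manifold or on
the homotopy class of the plane field. The second is that planarity severely restricts symplectic
fillings. Its proof caps off the binding, so that the pages close up to symplectic spheres, and then
reads the homology of the filling from the resulting ruled manifold.

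Acu \cite{Acu} extended planarity to higher dimensions. A contact manifold of dimension $2n+1\geq 5$
is \dfn{iterated planar} if it has a supporting open book whose Weinstein page admits a Lefschetz
fibration, whose fiber admits a Lefschetz fibration, and so on, down to a planar surface. These
manifolds share several properties of planar 3--manifolds. They satisfy the Weinstein conjecture
\cite{Acu} and their fillings have connected boundary \cite{AM}. They are also plentiful. Acu, Etnyre
and Ozbagci \cite{AEO} showed that they realize all finitely presented fundamental groups and include
many overtwisted 5--manifolds. They asked the following questions
\cite[Questions 1.13, 1.15 and 1.9]{AEO}.
\begin{enumerate}
\item Must an overtwisted contact manifold be iterated planar?
\item Let $M_k$, $k\geq 2$, be the simply connected spin 5--manifold with
$H_2(M_k)=\Z/k\oplus\Z/k$. Is some contact structure on $M_k$ iterated planar?
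\item Must a contact manifold with a subcritical Stein filling be iterated planar?
\end{enumerate}
The earlier obstructions to iterated planarity come from fillings with disconnected boundary and
nonseparating embeddings \cite{AM, MNW}, and from rational symplectic field theory \cite{MZ}. They
rule out particular contact structures, none of them overtwisted, and they put no condition on the
underlying manifold.

We answer all three questions. Our obstruction needs only a hypothesis on the bindings, {\em cf.}\
\cite{AM, MZ}. Call a contact manifold \dfn{weakly iterated planar} if it has a supporting open book,
whose binding has a supporting open book, and so on, down to a planar open book on a 3--manifold. The
pages may be arbitrary Liouville domains. Iterated planar manifolds are weakly iterated planar.

\begin{quotedthm}{main}
Let $(M,\xi)$ be a weakly iterated planar contact manifold of dimension at least five. Then
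$H_2(M;\Z)$ is torsion free. So is $H_2(X;\Z)$ for every symplectically aspherical strong filling $X$
of $(M,\xi)$.
\end{quotedthm}

So, unlike in dimension three, the homotopy type of $M$ can forbid planarity. The answer to the first
two questions is no.

\begin{quotedthm}{ot}
In every odd dimension at least five there are infinitely many closed simply connected manifolds that
carry overtwisted contact structures but no weakly iterated planar contact structure. An overtwisted
contact structure on a closed simply connected 5--manifold $M$ is iterated planar if and only if
$H_2(M;\Z)$ is torsion free.
\end{quotedthm}

Here are some manifolds to which Theorem~\ref{main} applies.

\begin{example}\label{ex5}
No contact structure on $M_k$, $k\geq 2$, is weakly iterated planar. These manifolds are spin and
5--dimensional, so they are almost contact.
\end{example}

\begin{example}\label{ex7}
For $n\geq 3$ and $k\geq 2$ let $X$ be a regular neighborhood in $\C^{n+1}$ of the complex
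$S^2\cup_k e^3$. It is almost complex and has handles of index at most $3$, so it has a subcritical
Stein structure by Eliashberg's existence theorem \cite{CE}. The dual handles have index at least
$5$. Hence $\partial X$ is simply connected and $H_2(\partial X)=\Z/k$. No contact structure on the
$(2n+1)$--manifold $\partial X$ is weakly iterated planar.
\end{example}

\begin{example}
Let $Y$ be a closed oriented 3--manifold with torsion in $H_1(Y)$, such as a lens space. For
$n\geq 2$ the parallelizable manifold $Y\times T^{2n-2}$ has no weakly iterated planar contact
structure. Neither does its connected sum with any closed manifold.
\end{example}

Example~\ref{ex7} answers the third question negatively in all dimensions above five. In dimension
five the answer is positive.

\begin{quotedthm}{subcrit}
Every contact 5--manifold with a subcritical Stein filling is iterated planar.
\end{quotedthm}

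This was known when the fundamental group is cyclic of odd order, with partial results for other
groups \cite[Theorem 1.7]{AEO}. We do not claim a converse to Theorem~\ref{main} for overtwisted
manifolds beyond the case stated in Theorem~\ref{ot}.

The proof of Theorem~\ref{main} follows the plan of \cite[Theorem 4.1]{Et}, which uses Eliashberg's
cap \cite{El}. We close up the planar surface at the bottom of the iteration and obtain a manifold
swept out by holomorphic spheres. Caps of this kind were used in higher dimensions in
\cite{DGZ, Acu, AM}. Above dimension four the spheres need not be the fibers of a ruling, but they
still cover the manifold with degree one. Extracting homology from such an evaluation map goes back to
Eliashberg, Floer and McDuff \cite{McD}; see also \cite{BGZ}. Our spheres may break, and the point is
that breaking contributes no torsion to $H^3$. This is modeled on the use of torsion in $H^3$ by Artin
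and Mumford \cite{ArM} to show that certain conic bundles are not rational.

Section~\ref{background} collects facts about open books and families of nodal spheres.
Section~\ref{sec:sub} proves Theorem~\ref{subcrit}. Section~\ref{sec:obs}, which is independent of
it, proves Theorems~\ref{main} and~\ref{ot}.

\section{Open books and nodal spheres}\label{background}

Homology and cohomology have integer coefficients unless others are shown. Contact manifolds of
dimension at least three are closed, connected and cooriented. A symplectic manifold is
\dfn{symplectically aspherical} if its symplectic form vanishes on $\pi_2$. Exact ones are examples.

\subsection{Open books and their fillings}
Let $(F,\lambda)$ be a connected Liouville domain, and let
$\widehat F=F\cup([1,\infty)\times\partial F)$ be its completion. We write $s$ for the coordinate on
$[1,\infty)$ and regard $F$ as part of every set $\{s\leq R\}$, $R\geq 1$. Let $\phi$ be a
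symplectomorphism supported in the interior of $F$. After an isotopy we may assume that
$\phi^*\lambda=\lambda+dh$, see \cite[Lemma 7.3.4]{Ge}. The function $h$ is locally constant near
$\partial F$. Composing $\phi$ with the flow of a suitable Hamiltonian that is locally constant near
$\partial F$, we may assume that $h$ vanishes there.

We recall the Thurston--Winkelnkemper--Giroux construction in a form suited to capping. Write
$z=re^{i\theta}\in\C$. The product of
\[
\widehat F\times[0,2\pi]\big/(x,2\pi)\sim(\phi(x),0)
\]
with $\{r>1\}$ is the flat $\widehat F$--bundle over $\{|z|>1\}$ with holonomy $\phi$. Glue it to
$\{s>1\}\times\C$ along $\{s>1\}\times\{|z|>1\}$ and call the result $E$. Choose a function
$\chi(\theta)$ equal to $0$ near $0$ and to $1$ near $2\pi$. Then
\[
\Lambda=\lambda+d(\chi h)+\tfrac12r^2\,d\theta
\]
is a 1--form on $E$, and $d\Lambda=d\lambda+r\,dr\wedge d\theta$ is symplectic. On $\{s>1\}$ its
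Liouville field is $s\partial_s+\frac r2\partial_r$. On the flat bundle the $\partial_r$ component of
this field is $\frac r2+h\chi'/r$, which lies between $r/4$ and $r$ once $r\geq R_0$, for some
$R_0>1$. So the field is transverse to the boundary of $\{s\leq 2,\ r\leq R_0\}$, with the corner
rounded. This hypersurface, with the contact form $\Lambda$, is the contact open book
$\OB(F,\phi)$. A contact manifold supported by an open book with Liouville pages is of this form, and
the binding is $\partial F$; see \cite{Gi} and \cite[Section 7.3]{Ge}.

The Liouville flow identifies the part of $E$ outside the hypersurface with the positive half of the
symplectization of $\OB(F,\phi)$. The completion of any strong filling has the same end. This gives
the following lemma.

\begin{lem}\label{end}
Let $W$ be a strong filling of $\OB(F,\phi)$. For all large $R$, the complement of a compact set in
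$\widehat W$ is symplectomorphic to the union of $\{s>R\}\times\C$ and the flat
$\widehat F$--bundle over $\{|z|>R\}$. These identifications are compatible as $R$ increases, and the
compact sets exhaust $\widehat W$.\qed
\end{lem}

In this notation, $(M^{2n+1},\xi)$ is weakly iterated planar if there are Liouville domains
$F_1,\dots,F_n$, with $F_1$ a planar surface, such that
\[
\partial F_{j+1}\cong\OB(F_j,\phi_j)\quad\text{for } j<n,\qquad (M,\xi)\cong\OB(F_n,\phi_n).
\]
It is iterated planar if, in addition, $F_n$ is Weinstein and the open book on each
$\partial F_{j+1}$ is the boundary of an exact Lefschetz fibration $F_{j+1}\to D^2$ with fiber $F_j$.

\subsection{The homology of an open book}
We will compute $H_2$ of an open book after enlarging its page.

\begin{lem}\label{variation}
Let $M$ be an open book with page $F$ and monodromy $\phi$. Suppose $F$ lies in the interior of a
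connected manifold $V$ of the same dimension, and extend $\phi$ to $V$ by the identity. Assume that
$C=V\setminus\operatorname{int}F$ is connected, that $H_1(V)=H_1(C)=0$, and that $H_2(F)\to H_2(V)$
is injective. Then $H_2(M)$ embeds in $H_2(V)/(\phi_*-1)H_2(V)$.
\end{lem}

\begin{proof}
Cutting $M$ along a page gives $H_q(M,F)\cong H_{q-1}(F,\partial F)$. The exact sequence of $(M,F)$
becomes
\[
H_2(F,\partial F)\xrightarrow{\ \var\ }H_2(F)\longrightarrow H_2(M)\longrightarrow H_1(F,\partial F),
\]
where $\var[c]=[\phi(c)-c]$. By excision $H_*(F,\partial F)=H_*(V,C)$. The hypotheses therefore show
that $H_1(F,\partial F)=0$ and that $H_2(V)\to H_2(F,\partial F)$ is onto. In particular $H_2(M)$ is
the cokernel of $\var$. The map $\phi_*-1$ is the composition
\[
H_2(V)\longrightarrow H_2(F,\partial F)\xrightarrow{\ \var\ }H_2(F)\longrightarrow H_2(V).
\]
The first arrow is surjective and the last is injective, so the cokernel of $\var$ injects into that
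of $\phi_*-1$.
\end{proof}

\subsection{Families of nodal spheres}
Let $\overline{M}_{0,m}$, $m\geq 3$, be the space of stable genus zero curves with $m$ marked points.
For spaces that are not manifolds we use sheaf cohomology \cite{Br}.

\begin{lem}\label{nodal}
Let $\cM$ be a compact metrizable space with a continuous map to $\overline{M}_{0,m}$. Let
$\pi\co\cC\to\cM$ be the pullback of the universal curve, and let $\sigma\co\cM\to\cC$ be the first
marked point. The kernel of $\sigma^*\co H^q(\cC)\to H^q(\cM)$ is zero for $q=1$ and is torsion free
for $q=2,3$.
\end{lem}

\begin{proof}
The map $\pi$ is proper and its fibers are trees of spheres. So $\pi_*\Z=\Z$, and the only other
nonzero direct image is $R^2\pi_*\Z$.

For $I\subset\{2,\dots,m\}$ let $\cM_I\subset\cM$ be the closed set of curves having a node that
separates the marked points in $I$ from the rest. By stability this node is unique. Call the side
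containing the points of $I$ the \dfn{$I$--branch}. Evaluation on the whole curve and on its branches
defines a map of sheaves
\[
R^2\pi_*\Z\longrightarrow\Z_{\cM}\oplus\bigoplus_I\Z_{\cM_I}.
\]
Indeed, by proper base change it is enough to define this map over $\overline{M}_{0,m}$. There the
curves form a flat family, as do the $I$--branches over the corresponding boundary divisor, so the
evaluations are locally constant. The whole curve and its branches, one for each node, form a basis of
the second homology of a tree of spheres. Hence the map is an isomorphism on stalks.

Since $\pi$ has a section, the Leray spectral sequence degenerates and gives
\[
\ker\sigma^*\cong H^{q-2}(\cM;R^2\pi_*\Z)\cong H^{q-2}(\cM)\oplus\bigoplus_IH^{q-2}(\cM_I).
\]
The group $H^0$ of any space is torsion free. So is $H^1$, because every locally constant function to
$\Z/k$ lifts to one with values in $\Z$.
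\end{proof}

\section{Subcritically fillable contact structures}\label{sec:sub}

A subcritical Weinstein domain of dimension six is built from a 0--handle, some 1--handles and some
2--handles. The 2--handles are attached to $\#_g\,S^1\times S^4$ along isotropic circles with framed
conformal symplectic normal bundles. Fix a complex trivialization of the contact structure on
$\#_g\,S^1\times S^4$. The tangent vector and framing of an oriented attaching circle then define a
\dfn{rotation number} in $\pi_1(U(2))=\Z$, and this number determines the framing.

We use two standard consequences of Gromov's $h$--principle for subcritical isotropic embeddings; see
\cite[Chapters 7 and 14]{CE}, and \cite{DGK} for this dimension. First, homotopic isotropic links in a
contact 5--manifold are isotopic through isotropic links. So the domain is determined up to Weinstein
deformation by the presentation of $\pi_1$ given by its handles, together with the rotation numbers.
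Second, slides of 1-- and 2--handles, and the creation of a cancelling pair of these, are realized by
Weinstein homotopies.

We first simplify the presentation. Planar Lefschetz fibrations with prescribed fundamental group are
constructed in a similar way in \cite{GGP}.

\begin{lem}\label{pres}
After a Weinstein homotopy, the generators may be ordered so that each relator has the form
$x_{i_1}x_{i_2}\cdots x_{i_l}$ with $l\geq1$ and $i_1<\dots<i_l$.
\end{lem}

\begin{proof}
By creating a cancelling pair and sliding, we can add a generator $y$ and a relator $wy$, for any word
$w$ in the earlier generators. We may thus assume that there is a generator and, allowing unreduced
words, that no relator is empty. Call the generators and relators present at this stage old.

For each old generator $x$ add a generator $\bar x$ with relator $x\bar x$. Now take an old relator
$a_1\cdots a_l$, each $a_i$ being an old generator or its inverse. Add generators $y_1,\dots,y_l$,
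with relator $xy_i$ if $a_i=x^{-1}$ and $\bar xy_i$ if $a_i=x$. The new relators imply $y_i=a_i$, so
slides over the new 2--handles change the old relator to $y_1\cdots y_l$. Do this for every old
relator, and list the generators in the order in which they were introduced.
\end{proof}

\begin{thm}\label{subcrit}
Every contact 5--manifold with a subcritical Stein filling is iterated planar.
\end{thm}

\begin{proof}
Let $X$ be the filling, with a presentation on generators $x_1,\dots,x_g$ as in Lemma~\ref{pres}. Let
$P$ be a disk with $g$ holes. Identify the union of the 0-- and 1--handles of $X$ with
$P\times D^2\times D^2$, so that the $x_i$ are the standard loops around the holes and the outer
boundary of $P$ is $x_1\cdots x_g$. Measure rotation numbers using the product trivialization.

Each relator is represented by a simple closed curve in $P$ enclosing the holes that occur in it.
Place these curves on distinct pages of $\partial(P\times D^2)=\OB(P,\mathrm{id})$. They are
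homologically nontrivial in $P$, so they can be Legendrian realized.

Next we adjust their rotation numbers. By \cite[Lemma 3.3]{Et}, both stabilizations $S_\pm(L)$ of a
Legendrian knot $L$ on a page lie on a page of a positively stabilized open book. Each new 1--handle
of the page has both feet on one boundary component, to the left or to the right of $L$, so the page
remains planar. Passing to $S_\pm(L)$ changes the rotation number by $\pm1$ and preserves the free
homotopy class. We may therefore give each curve the rotation number of the corresponding 2--handle of
$X$.

The stabilized open book bounds a planar Lefschetz fibration on $P\times D^2$. Attaching Weinstein
handles along our curves adds them as vanishing cycles, and produces a Weinstein domain $W$ with a
planar Lefschetz fibration. The subcritical domain $W\times D^2$ has the same presentation and the
same rotation numbers as $X$. Hence $\partial X$ is contactomorphic to
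$\partial(W\times D^2)=\OB(W,\mathrm{id})$, which is iterated planar.
\end{proof}

\section{The second homology of iterated planar manifolds}\label{sec:obs}

\begin{thm}\label{main}
Let $(M,\xi)$ be a weakly iterated planar contact manifold of dimension at least five. Then
$H_2(M;\Z)$ is torsion free. So is $H_2(X;\Z)$ for every symplectically aspherical strong filling $X$
of $(M,\xi)$.
\end{thm}

We treat both statements at once. A \dfn{tower} is a sequence of compact connected symplectic
manifolds $W_1,\dots,W_n$, $n\geq 2$, with symplectomorphisms $\phi_j$ supported in their interiors,
such that
\begin{itemize}
\item $W_1,\dots,W_{n-1}$ are Liouville domains and $W_1$ is a planar surface,
\item $W_{j+1}$ is a strong filling of $\OB(W_j,\phi_j)$ for $j<n$, and
\item $W_n$ is symplectically aspherical.
\end{itemize}
Fix a tower for the next two subsections.

\subsection{Capping a tower}
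Apply Lemma~\ref{end} to $W_2,\dots,W_n$ with one large value of $R$. Let
$K_j\subset\widehat W_j$ be the resulting compact sets, and put $K_1=\emptyset$. We may assume
$W_j\subset K_j$ for $j\geq 2$. Let $Q=\{s\geq S\}\subset\widehat W_1$, a union of $b$ half
cylinders.

We claim that for large $S$ each $\widehat W_j$ contains the symplectic product $Q\times\C^{j-1}$ as
a closed subset disjoint from the compact set $K_j\cup\{s\leq R\}$. If this holds for $j-1$, then
$(Q\times\C^{j-2})\times\C$ is a closed subset of $\widehat W_j$ by Lemma~\ref{end}. As $S$ grows
these closed sets decrease and have empty intersection. So they eventually miss any compact set, which
proves the claim.

Discard $\{s\geq S+1\}$ from $Q$ and close each remaining half open annulus to a symplectic disk by
adding a center point. Call the union of these $b$ disks $\Delta$. Let $(V_j,\omega)$ be obtained from
$\widehat W_j$ by replacing $Q\times\C^{j-1}$ with $\Delta\times\C^{j-1}$. Then $V_1$ is a sphere,
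$W_j\subset V_j$, and $\phi_j$ extends to $V_j$ by the identity. The construction has two further
properties.
\begin{enumerate}
\item[(a)] For $j\geq 2$, the set $V_j\setminus K_j$ is the union of
$(V_{j-1}\setminus\{s\leq R\})\times\C$ and the flat $V_{j-1}$--bundle over $\{|z|>R\}$ with holonomy
$\phi_{j-1}$.
\item[(b)] The complement of $\{\text{centers}\}\times\C^{j-1}$ in $V_j$ is an open subset of
$\widehat W_j$, so it is symplectically aspherical. Up to homotopy, $V_j$ and
$V_j\setminus\operatorname{int}W_j$ are obtained from $W_j$ and $\partial W_j$, respectively, by
attaching $b$ two--cells along the circles $\partial\Delta\times\{\mathrm{pt}\}$.
\end{enumerate}

We define compatible almost complex structures $J_j$ on $V_j$ by induction, starting with any $J_1$.
Given $J_j$, choose a path $J_{j,\theta}$, $\theta\in[0,2\pi]$, of compatible structures from $J_j$ to
$\phi_j^*J_j$. Take it to be constant near its endpoints and equal to $J_j$ outside $W_j$. On the two
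pieces of $V_{j+1}\setminus K_{j+1}$ in (a) use $J_j\oplus i$ and $J_{j,\theta}\oplus i$. Let
$J_{j+1}$ agree with this structure outside a compact neighborhood of $K_{j+1}$ that misses
$\Delta\times\C^j$. Then $J_j$ is the product structure on $\Delta\times\C^{j-1}$ for every $j$.

The metric $\omega(\cdot,J_j\cdot)$ is complete, has bounded curvature, and has injectivity radius
bounded below. This follows by induction. Outside a compact set the metric is locally
$g_\theta+dr^2+r^2d\theta^2$, where the $g_\theta$ form a compact family of metrics that agree with
the previous one outside a compact set.

Put $V=V_n$ and $\phi=\phi_n$. Let $T\to S^1$ be the mapping torus of $\phi\co V\to V$, an oriented
manifold of dimension $d=2n+1$. The path $J_{n,\theta}$ defines an almost complex structure $J^0$ on
the fibers of $T$. Choose three points in the interior of each disk of $\Delta$, one of them the
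center, and call these points $p_1,\dots,p_m$, where $m=3b$. The submanifolds
\[
D_i=\{p_i\}\times\C^{n-1}\subset V
\]
are disjoint, properly embedded, fixed by $\phi$, and $J^0$--complex in every fiber of $T$.

\subsection{Holomorphic spheres}
Let $B\subset\C$ be a small disk about a large positive real number. Applying (a) repeatedly, we find
an open set $V_1\times B^{n-1}\subset V\setminus W_n$ on which $\omega$ and $J_n$ are products. Let
$A\in H_2(V)$ be the class of $V_1\times\{\mathrm{pt}\}$. Then
\[
\phi_*A=A,\qquad c_1(A)=2,\qquad A\cdot D_i=1 .
\]
Fix a point $x_0\in V_1\times B^{n-1}$ in the fiber of $T$ over $\theta=0$.

Call a compatible almost complex structure $J$ on the fibers of $T$ \dfn{admissible} if it agrees with
$J^0$ along each $D_i\times S^1$ and outside a compact set. A \dfn{$J$--curve} will mean an unmarked
stable $J$--holomorphic map of genus zero in the class $A$ into a fiber of $T$, taken up to
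isomorphism. We refer to \cite{MS} for stable maps and the Gromov topology.

\begin{lem}\label{unique}
The only $J^0$--curve through $x_0$ is the sphere $V_1\times\{\mathrm{pt}\}$. It is Fredholm regular,
and at it the evaluation map from spheres with one marked point to $T$ is a local diffeomorphism.
\end{lem}

\begin{proof}
The coordinate $z$ on the end of $V_n$ is holomorphic where $|z|$ is large. By the maximum principle
it is constant on any compact connected holomorphic curve through $x_0$. So such a curve lies in a
copy of $(V_{n-1},J_{n-1})$. Repeating the argument, we see that it lies in
$V_1\times\{\mathrm{pt}\}$. A stable map in the class $A$ has degree one onto this sphere, so it is
an isomorphism. The remaining statements hold because $J^0$ is a product near the sphere.
\end{proof}

\begin{lem}\label{simple}
Let $J$ be admissible and let $u$ be a $J$--curve. The nonconstant components of $u$ are somewhere
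injective and have distinct images. Each $u^{-1}(D_i)$ is a single point $z_i$, which is not a node.
The domain of $u$, marked by $z_1,\dots,z_m$, is stable.
\end{lem}

\begin{proof}
The form $\omega$ is exact on $D_i$, so no nonconstant component lies in $D_i$. All intersections of
such components with $D_i$ therefore count positively \cite[Proposition 7.1]{CM}. Since
$A\cdot D_i=1$, exactly one nonconstant component meets $D_i$, and it does so once and transversely.
By (b), every nonconstant component meets some $D_i$. This proves the first statement.

By stability, a maximal tree of constant components is attached to at least three nonconstant
components. So if a node or a constant component were mapped to $D_i$, at least two nonconstant
components would meet $D_i$. This proves the second statement.

The three $D_i$ that come from one disk are properly isotopic, so a component meeting one of them
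meets all three. Hence each nonconstant component has at least three marked points. Each constant
component has at least three nodes.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
The groups $H^2(T)$ and $H^3(T)$ are torsion free, and the restriction
$H^1(T)\to H^1(D_1\times S^1)$ is injective.
\end{prop}

\begin{proof}
Suppose not. Since $D_1\times S^1$ is homotopy equivalent to a circle, there is then a nonzero class
$\beta\in H^q(T)$ that vanishes on $D_1\times S^1$, where either $q=1$, or $q\in\{2,3\}$ and $\beta$
is torsion.

Put $G=\Q/\Z$. The homology of $T$ is finitely generated by (b). Poincar\'e duality and universal
coefficients give
\[
H_c^{d-q}(T;G)\cong H_q(T;G)\cong\operatorname{Hom}(H^q(T),G).
\]
So there are a connected, relatively compact open set $U\subset T$ containing $x_0$ and a class
$\gamma\in H_c^{d-q}(U;G)$ such that
\begin{equation}\label{pair}
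\beta\cup\gamma\neq0\quad\text{in } H^d_c(U;G)\cong G .
\end{equation}

{\em Step 1: the choice of $J$.} All $J$--curves have symplectic area $\omega(A)$. The fibers of $T$
have bounded geometry, so the monotonicity lemma \cite{Si} bounds the diameters of $J$--curves,
uniformly for $J$ in a $C^0$--neighborhood of $J^0$. Thus there is a relatively compact open set
$U'\subset T$ that contains every $J$--curve meeting $\overline U$, for all such $J$.

We perturb $J^0$ inside $U'$ through admissible structures. By Lemma~\ref{simple} all $J$--curves are
simple stable maps, and each nonconstant component has injective points away from the $D_i$. The
transversality theorem for simple stable maps in one parameter families \cite[Section 6.2]{MS}
therefore applies. For generic $J$ it gives the following two facts about curves in $U'$. The curves
with smooth domain form an oriented manifold of dimension
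\[
(2n+2c_1(A)-6)+1=d-2 .
\]
The curves of a fixed combinatorial type with $e$ nodes form a manifold of dimension $d-2-2e$.

We choose such a $J$ so $C^\infty$--close to $J^0$ that there is exactly one $J$--curve through $x_0$,
that it is an embedded sphere, and that the evaluation map is a local diffeomorphism there. This is
possible by Lemma~\ref{unique}, Gromov compactness and the implicit function theorem.

{\em Step 2: the class $\beta$ vanishes on the universal curve.} Let $\cM$ be the space of
$J$--curves that meet $\overline U$. It is compact and metrizable by Gromov compactness.
Lemma~\ref{simple} assigns to each curve a stable marked domain, and so defines a map
$\cM\to\overline{M}_{0,m}$.

This map is continuous. Indeed, suppose $u_\nu\to u$. Any limit of the marked stable maps
$(u_\nu,z_1^\nu,\dots,z_m^\nu)$ reduces to $u$ when the marked points are forgotten, and its $i$th
marked point is mapped to $D_i$. The sets $u^{-1}(D_i)$ are distinct smooth points, so the limit is
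$(u,z_1,\dots,z_m)$.

Let $\cC\to\cM$ be the pullback of the universal curve. Its fiber over $u$ is the domain of $u$, and
the maps $u$ combine to a continuous map $\ev\co\cC\to T$. The composition of $\ev$ with the first
marked point $\sigma$ has image in $D_1\times S^1$. Hence $\sigma^*\ev^*\beta=0$, and
Lemma~\ref{nodal} gives
\begin{equation}\label{zero}
\ev^*\beta=0 .
\end{equation}

{\em Step 3: the map $\ev$ has degree one.} Let $\cC_U=\ev^{-1}(U)$, so that $\ev\co\cC_U\to U$ is
proper. Let $\cC_U^0\subset\cC_U$ be the open subset lying over curves with smooth domain. By Step~1
it is an oriented $d$--manifold. Its complement $\cS$ is a countable union of compact subsets of
manifolds of dimension at most $d-2$. By the countable sum theorem of dimension theory,
$\dim\cS\leq d-2$. So $H_c^k(\cS;G)=0$ for $k\geq d-1$, see \cite[Section II.16]{Br}, and extension
by zero is an isomorphism
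\[
H_c^d(\cC_U^0;G)\cong H_c^d(\cC_U;G).
\]
Evaluation on the fundamental class of $\cC_U^0$ thus defines a homomorphism
$\tau\co H_c^d(\cC_U;G)\to G$.

By Step~1 and properness, there is a ball $N\subset U$ about $x_0$ whose preimage lies in $\cC^0_U$
and is mapped diffeomorphically onto $N$. Since $U$ is connected, $H^d_c(N;G)\to H_c^d(U;G)$ is an
isomorphism. It follows that $\tau\circ\ev^*\co H_c^d(U;G)\to G$ is an isomorphism. By \eqref{pair},
\[
\tau(\ev^*\beta\cup\ev^*\gamma)\neq0 .
\]
This contradicts \eqref{zero}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
First consider any tower with $\phi_n=\mathrm{id}$, so that $T=V\times S^1$. Proposition~\ref{key}
shows that $H^1(V)=0$ and that $H^2(V)$ and $H^3(V)$ are torsion free. By universal coefficients,
\begin{equation}\label{capped}
H_1(V)=0\quad\text{and}\quad H_2(V)\text{ is torsion free.}
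\end{equation}
The manifold $V$ does not depend on $\phi_n$, so \eqref{capped} holds for every tower. By (b) we have
$H_3(V,W_n)=0$, so $H_2(W_n)\to H_2(V)$ is injective and $H_2(W_n)$ is torsion free.

Let $F_1,\dots,F_n$ be the successive pages of $(M,\xi)$. Applying the above to the tower
$F_1,\dots,F_n,X$ proves the statement about fillings.

For the statement about $M$, use the tower $W_j=F_j$, $j\leq n$, with $\phi=\phi_n$ the monodromy of
$M$. We check the hypotheses of Lemma~\ref{variation} for $F_n\subset V$. Only those on
$C=V\setminus\operatorname{int}F_n$ remain. By (b), $C$ is connected, and $H_1(C)$ is the quotient of
$H_1(\partial F_n)$ by the circles $\partial\Delta\times\{\mathrm{pt}\}$. We may take these circles to
lie in a fiber $\widehat F_{n-1}$ of the flat bundle in Lemma~\ref{end}. They generate the first
homology of this fiber because $H_1(V_{n-1})=0$, which is clear for $n=2$ and is \eqref{capped} for a
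shorter tower when $n>2$. The fiber is homotopic, in the end of $\widehat F_n$, to a page of the open
book on $\partial F_n$. A page carries the first homology of an open book, so $H_1(C)=0$.

Lemma~\ref{variation} and the Wang sequence now give injections
\[
H_2(M)\hookrightarrow H_2(V)/(\phi_*-1)H_2(V)\hookrightarrow H_2(T).
\]
The torsion subgroup of $H_2(T)$ is isomorphic to that of $H^3(T)$, which is zero by
Proposition~\ref{key}.
\end{proof}

\begin{thm}\label{ot}
In every odd dimension at least five there are infinitely many closed simply connected manifolds that
carry overtwisted contact structures but no weakly iterated planar contact structure. An overtwisted
contact structure on a closed simply connected 5--manifold $M$ is iterated planar if and only if
$H_2(M;\Z)$ is torsion free.
\end{thm}

\begin{proof}
Every closed almost contact manifold has an overtwisted contact structure \cite{BEM}. So the first
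statement follows from Theorem~\ref{main} applied to the manifolds of Examples~\ref{ex5}
and~\ref{ex7}.

In the second statement, necessity is Theorem~\ref{main}. Conversely, suppose $H_2(M)$ is torsion
free. By Barden's classification \cite{Ba}, $M$ is $S^5$ or a connected sum of $S^3$--bundles over
$S^2$, so it bounds a subcritical Stein domain. Acu, Etnyre and Ozbagci proved that on a simply
connected 5--manifold bounding such a domain, all overtwisted contact structures are iterated planar
\cite[Theorem 1.12]{AEO}.
\end{proof}

\begin{rem}
When $M$ is iterated planar in the strict sense, the given Lefschetz fibration on $F_2$ can replace
the holomorphic spheres. This yields a second, elementary proof that $H_2(M)$ is torsion free. It uses
the diagonal lattice of \cite{Et} in the explicit form found in \cite{GGP}.

Regard $F_1$ as a disk with holes, and fill in the holes in every fiber of $F_2\to D^2$. The result
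$Z$ is a 4--ball blown up once for each vanishing cycle. Let $e_1,\dots,e_k$ be the exceptional
classes, so that $e_i\cdot e_j=-\delta_{ij}$. The manifold $Z$ is obtained from $F_2$ by attaching
2--handles along circles that generate $H_1(\partial F_2)$, so $F_2\subset Z$ satisfies the hypotheses
of Lemma~\ref{variation}. Let $\ell\co H_2(Z)\to\Z$ be intersection with the sum of the cocores. It
vanishes on $H_2(F_2)$. The number $\ell(e_i)$ counts the holes enclosed by the $i$th vanishing cycle,
and it is positive by exactness.

If $n=2$, the monodromy extends to $Z$ and preserves both the intersection form and $\ell$. So it
permutes the $e_i$, and Lemma~\ref{variation} embeds $H_2(M)$ in the coinvariants of this permutation.
If $n\geq3$, then $H_2(M)=H_2(F_3)$ is the quotient of $H_2(F_2)$ by the classes of some Lagrangian
spheres. These classes have square $-2$ and lie in $\ker\ell$, so each has the form $e_i-e_j$. In both
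cases $H_2(M)$ embeds in a quotient of $\Z^k$ obtained by identifying basis vectors, and such a
quotient is free.

This argument says nothing about arbitrary fillings of dimension six or more, or about open books
having them as pages. For those we need Proposition~\ref{key}.
\end{rem}

\end{document}
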